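\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{conv}{Convention}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\tfM}{\widetilde{\mathfrak M}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tC}{\widetilde C}
\newcommand{\tU}{\widetilde U}
\newcommand{\tf}{\tilde f}
\newcommand{\tb}{\tilde\beta}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}

\title{The quantum splitting principle via the tautological sequence}
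\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fan's quantum splitting principle, which recovers the genus-$0$ Gromov--Witten invariants of a variety from twisted invariants of a projective bundle over it. The proof comes down to a dimension count and one transverse zero of a section. It uses neither blow-ups nor localization, and it applies to all convex bundles.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The classical splitting principle works because no information is lost when a class on $X$ is pulled back to the bundle $\pi:\Pp(V)\to X$ of lines in a vector bundle $V$. One way to see this uses the tautological sequence
\begin{equation}\label{eqn:taut}
0\to\sO(-1)\to\pi^*V\to Q\to 0
\end{equation}
and the identity $\pi_*c(Q)=1$, which has a two-step proof. The rank of $Q$ is the dimension of the fibers, so only the top Chern class survives the push-forward. That class has degree one on a fiber, because a nonzero vector $v$ gives a section of $Q$ there whose only zero is the line through $v$.

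Fan \cite{Fan} found a splitting principle in genus-$0$ Gromov--Witten theory, Theorem~\ref{thm:main} below. His proof, the only one we know of, goes through $\Pp(V\oplus\sO)$ and its blow-up along the zero section. He establishes a $\C^*$-equivariant form of Lai's comparison of virtual classes \cite{Lai} on open parts of their moduli spaces. This is done over a convex base by a deformation argument, and then over $X$ by an embedding into such a base and an equivariant virtual pull-back. The theorem is finally extracted by virtual localization \cite{GP} and a correspondence of residues. Recent extensions of Lai's comparison \cite{LY} also rely on localization.

We show that the two-step argument above works directly on the moduli of stable maps. In the relevant curve class, the spaces $H^0(\tC,\tf^*Q)$ form a vector bundle whose rank is exactly the relative virtual dimension. The role of $v$ is played by a nowhere vanishing section of $V$ along a rational curve. No target other than $X$ and $\Pp(V)$ appears, and the equivariant parameter is only a formal variable.

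Several ingredients are known. The dimension count is the one behind Gathmann's virtual push-forward property, as developed by Lai \cite{Lai} and Manolache \cite{M1,M2}; we apply it one cycle at a time, as Qu does in \cite{Qu}. Manolache studies projective bundles in \cite{M1}, and in \cite{M2} mentions a related comparison by B.~Kim, which we have not seen. Cutting out a subvariety of $\Pp(V)$ by a section of $Q$ is classical, and Coates, Lutz and Shafi \cite{CLS} use a construction of this kind in the Gromov--Witten theory of blow-ups. Nowhere vanishing sections occur in \cite{Lai,Fan}, where they serve to separate curves from the blow-up center. What we add is the passage from $\sO(-1)$ to $Q$, which reduces the whole twisted identity to a single multiplicity, and the computation of that multiplicity.

\subsection{Statements of results}

We work over $\C$, and Chow groups have rational coefficients. Fix a smooth projective variety $X$ and a vector bundle $V$ of rank $r\ge1$ on it. The bundle is \emph{convex} if $H^1(\Pp^1,f^*V)=0$ for all $f:\Pp^1\to X$, as happens when $V$ is globally generated. Fix effective numerical curve classes $\beta$ on $X$ and $\tb$ on $\Pp(V)$ with
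\[
\pi_*\tb=\beta,\qquad (\tb,c_1(\sO(1)))=0.
\]
These two conditions determine $\tb$, since the Picard group of $\Pp(V)$ is generated by that of $X$ and by $\sO(1)$.

\begin{theo}\label{thm:main}
Let $V$ be convex. For all $n\geq0$ and $\sigma_1,\dots,\sigma_n\in H^*(X)$,
\[
\langle\pi^*\sigma_1,\dots,\pi^*\sigma_n\rangle_{0,n,\tb}^{\Pp(V),\sO(-1)}
=\langle\sigma_1,\dots,\sigma_n\rangle_{0,n,\beta}^{X,V}.
\]
\end{theo}

The invariants are twisted by the inverse equivariant Euler class, see \eqref{eqn:twisted}. They are Laurent polynomials in a parameter $\lambda$. For globally generated $V$ this is \cite[Theorem 0.1]{Fan}. As in that paper, one coefficient gives back the untwisted invariants.

\begin{cor}\label{cor:main}
Let $V$ be convex and put $N=r+(\beta,c_1(V))$. Then $\langle\sigma_1,\dots,\sigma_n\rangle^X_{0,n,\beta}$ is the coefficient of $\lambda^{-N}$ in
$\langle\pi^*\sigma_1,\dots,\pi^*\sigma_n\rangle_{0,n,\tb}^{\Pp(V),\sO(-1)}$.
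\end{cor}

\begin{rmk}
The application to $\Pp^n$-fibrations in \cite[Section 3]{Fan} depends on the earlier sections only through this corollary, so it too becomes independent of the blow-up construction. We do not revisit Fan's equivariant blow-up formula or his identities in other curve classes.
\end{rmk}

\subsection{A further question}

For non-convex $V$, or in positive genus, $H^1(\tC,\tf^*Q)$ need not vanish. Our vector bundle then becomes a class in $K$-theory, which may have Chern classes above its rank. This suggests a concrete form of Fan's question about higher genus.

\begin{ques}
Is there a closed formula for the virtual push-forwards of these extra Chern classes to the moduli of stable maps to $X$?
\end{ques}

\subsection{Structure of the paper}

Section~\ref{sec:push} proves the analogue of $\pi_*c(Q)=1$ for stable maps (Theorem~\ref{thm:push}). Section~\ref{sec:consq} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from it by the projection formula.

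\section{The push-forward of the virtual class along a projective bundle}\label{sec:push}

If $r=1$, then $\Pp(V)=X$ and $\sO(-1)=V$, so Theorem~\ref{thm:main} is a tautology. If $\beta=0$ and $n<3$, then $\tb=0$ and both moduli spaces are empty.

\begin{conv}\label{conv}
In this section $V$ is convex, $r\ge2$, and $n\ge3$ if $\beta=0$.
\end{conv}

Put $M=\bM_{0,n}(X,\beta)$ and $\tM=\bM_{0,n}(\Pp(V),\tb)$. There is a proper morphism
\[
\tau:\tM\to M
\]
which takes $\tf:\tC\to\Pp(V)$ to the stabilization $f:C\to X$ of $\pi\circ\tf$. Thus $\pi\circ\tf=f\circ\kappa$, where $\kappa:\tC\to C$ contracts trees of rational curves. In particular, also in families,
\begin{equation}\label{eqn:contr}
R\kappa_*\sO_{\tC}=\sO_C.
\end{equation}

Lemma~\ref{lem:curve} below gives $H^1(\tC,\tf^*Q)=0$. Hence the spaces $H^0(\tC,\tf^*Q)$ form a vector bundle $F$ on $\tM$, compatibly with base change. Its rank is
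\[
d=r-1+(\beta,c_1(V)).
\]
The relative tangent bundle is $T_\pi=Q\otimes\sO(1)$, and $\sO(1)$ has degree zero on $\tb$. By Riemann--Roch,
\begin{equation}\label{eqn:rank}
\chi(\tC,\tf^*T_\pi)=\chi(\tC,\tf^*Q)=d.
\end{equation}
So the rank of $F$ is the relative virtual dimension of $\tau$.

\begin{theo}\label{thm:push}
In $A_*(M)$ we have
\[
\tau_*\bigl(c_k(F)\cap[\tM]^{\vir}\bigr)=
\begin{cases}
0 & \text{if } k<d,\\
[M]^{\vir} & \text{if } k=d.
\end{cases}
\]
\end{theo}

\subsection{Towards the proof of Theorem \ref{thm:push}}

Convexity is used only through the following elementary lemma.

\begin{lem}\label{lem:curve}
Let $f:C\to X$ be a map from a prestable curve of genus $0$. Every quotient of $f^*V$ has vanishing $H^1$, and $f^*V$ has a nowhere vanishing section.
\end{lem}

\begin{proof}
On a component of $C$, the bundle $f^*V$ has no summand of negative degree, since such a summand would have nonzero $H^1$ on a double cover $\Pp^1\to\Pp^1$. So $f^*V$ is globally generated on each component. The dual graph is a tree, so a section on one component extends to $C$, one component at a time. Hence $f^*V$ is globally generated, and the first claim follows from $H^1(C,\sO_C)=0$. The sections vanishing at a given point have codimension $r$ in $H^0(C,f^*V)$. Those vanishing somewhere therefore have codimension at least $r-1>0$.
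\end{proof}

\subsection{Virtual pull-back}

We use the following formalism from \cite[Section 3, Theorems 4.1 and 4.8]{M1}. Stacks are of finite type with affine stabilizers, and their Chow groups are those of \cite{Vis,Kr}. A morphism $\rho$ of Deligne--Mumford type with a perfect relative obstruction theory $E$ has a pull-back $\rho^!$, which raises dimension by the rank of $E$ and has these properties.
\begin{enumerate}
\item[(a)] It is defined after any base change, using the pulled-back obstruction theory. It commutes with flat pull-back and with push-forward along closed immersions.
\item[(b)] On the open set where $E$ is a vector bundle in degree $0$, the morphism $\rho$ is smooth and $\rho^!$ is the flat pull-back.
\item[(c)] If the obstruction theories of $\epsilon$, $\epsilon\circ\rho$ and $\rho$ form a distinguished triangle mapping to the triangle of cotangent complexes, then $(\epsilon\circ\rho)^!=\rho^!\epsilon^!$.
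\end{enumerate}

The next lemma is a form of the functoriality of virtual classes under smooth morphisms of targets, and is essentially in \cite{M2}. Apart from the value of $d$, it uses nothing about $V$ or $\tb$. We include the proof for completeness.

\begin{lem}\label{lem:pull}
For Deligne--Mumford stacks $U$ over $M$, there are homomorphisms $\tau^!:A_i(U)\to A_{i+d}(U\times_M\tM)$ such that:
\begin{enumerate}
\item $\tau^!$ commutes with \'etale pull-back and with push-forward along closed immersions;
\item $\tau^![M]^{\vir}=[\tM]^{\vir}$;
\item on the open substack of $\tM$ where $\pi\circ\tf$ is stable and $H^1(\tC,\tf^*T_\pi)=0$, the morphism $\tau$ is smooth of relative dimension $d$ and $\tau^!$ is the flat pull-back.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fM=\fM_{0,n,\beta}$ be Costello's stack of $n$-pointed genus-$0$ prestable curves whose components are labeled by effective classes with sum $\beta$. The curves are required to be stable, meaning that components labeled $0$ have at least three special points. This stack is \'etale over the stack of prestable curves, and the forgetful map $\fM_{0,n+1,\beta}\to\fM_{0,n,\beta}$ is its universal curve \cite[Section 2]{Cos}. Put $\tfM=\fM_{0,n,\tb}$. Write $p$ for the projection of any universal curve. By definition \cite{Beh,BF},
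\[
[M]^{\vir}=\epsilon^![\fM],\qquad [\tM]^{\vir}=\tilde\epsilon^{\,!}[\tfM],
\]
where $\epsilon:M\to\fM$ and $\tilde\epsilon:\tM\to\tfM$ carry the obstruction theories $(Rp_*f^*T_X)^\vee$ and $(Rp_*\tf^*T_{\Pp(V)})^\vee$.

Applying $\pi_*$ to the labels and stabilizing gives a morphism $\st:\tfM\to\fM$. We claim that it is flat. Cover $\tfM$ by smooth charts which parametrize extra markings making the relabeled curve stable. On such a chart, $\st$ is the relabeling map followed by the maps forgetting the extra markings. The first is \'etale, because its source and target are \'etale over the same stack of prestable curves. The others are universal curves. So $\st$ is flat, and it is \'etale where nothing is contracted. Its relative dimension is $0$, as both stacks have pure dimension $n-3$.

Now factor $\tau=q\circ\rho$ through the fiber product $\fN$:
\[
\xymatrix{
\tM\ar[r]^{\rho}\ar[dr]_{\tilde\epsilon} & \fN\ar[r]^{q}\ar[d]^{\epsilon'} & M\ar[d]^{\epsilon}\\
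& \tfM\ar[r]^{\st} & \fM.
}
\]
By \eqref{eqn:contr}, $\fN$ parametrizes curves $\tC$ in $\tfM$ with a map to $X$ whose class on each component is $\pi_*$ of the label. Again by \eqref{eqn:contr}, the usual obstruction theory of this space of maps over $\tfM$ is the pull-back of that of $\epsilon$.

The stack $\tM$ is open in the space of lifts of these maps to $\Pp(V)$. So $\rho$ has the perfect obstruction theory $(Rp_*\tf^*T_\pi)^\vee$, which has rank $d$ by \eqref{eqn:rank}. On the universal curve, the differentials of the universal maps send the triangle
\[
\tf^*\pi^*\Omega_X\to\tf^*\Omega_{\Pp(V)}\to\tf^*\Omega_\pi
\]
to the pull-back of the triangle of cotangent complexes of $\tM\to\fN\to\tfM$. By duality along $p$, this is the compatibility required in (c). Set $\tau^!=\rho^!q^*$. Then (a) and (c) give
\[
\tau^![M]^{\vir}=\rho^!q^*\epsilon^![\fM]=\rho^!(\epsilon')^![\tfM]=[\tM]^{\vir}.
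\]
Property (1) follows from (a). Property (3) follows from (b), since $q$ is \'etale where nothing is contracted.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:push}}

Write $[M]^{\vir}$ as a linear combination of classes of integral closed substacks $Z\subset M$. By Lemma~\ref{lem:pull}(1) and (2), it is enough to show that
\[
\tau_*\bigl(c_k(F)\cap\tau^![Z]\bigr)\in A_{\dim Z+d-k}(Z)
\]
is zero for $k<d$ and is $[Z]$ for $k=d$. For $k<d$ the group itself is zero. For $k=d$ the class is $m[Z]$ for some rational number $m$. We can compute $m$ after pulling back to any smooth variety $U$ which is \'etale over $Z$.

Let $f:C\to X$ be the family of stable maps over $U$. By Lemma~\ref{lem:curve}, $f^*V$ has a nowhere vanishing section on a chosen fiber, and this section extends to nearby fibers because $H^1$ vanishes. After shrinking $U$, we have a nowhere vanishing section $s$ of $f^*V$ on all of $C$. The line subbundle spanned by $s$ defines a lift $g:C\to\Pp(V)$ of $f$. It is stable because $f$ is, and it has class $\tb$ because $g^*\sO(-1)$ is trivial. So $g$ gives a section
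\[
j:U\to\tU=U\times_M\tM
\]
of the projection to $U$. Also, taking the image of $\kappa^*s$ in $\tf^*Q$ defines a section $\bar s$ of $F$ over $\tU$.

\emph{The zero scheme of $\bar s$ is $j(U)$.} Consider a family $(\tf,\kappa)$ in $\tU$, over an arbitrary base scheme. The section $\bar s$ vanishes on it if and only if $\kappa^*s$ lies in the line subbundle $\tf^*\sO(-1)$. Since $\kappa^*s$ vanishes nowhere, this means that it spans $\tf^*\sO(-1)$, that is, $\tf=g\circ\kappa$. In that case $\tf$ is constant on every component contracted by $\kappa$. As $\tf$ is stable, $\pi\circ\tf$ can have no unstable component. So $\kappa$ is an isomorphism, and it identifies $\tf$ with $g$.

\emph{The vanishing is transverse.} Along $j(U)$ nothing is contracted, and $g^*T_\pi\cong g^*Q$ has no $H^1$ on the fibers by Lemma~\ref{lem:curve}. By Lemma~\ref{lem:pull}(3), a neighborhood of $j(U)$ in $\tU$ is smooth of dimension $\dim U+d$, and $\tau^![U]$ restricts to its fundamental class. The zero scheme of $\bar s$ is smooth and has codimension $d$, the rank of $F$. So $\bar s$ is transverse to the zero section.

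The class $c_d(F)\cap\tau^![U]$ is the push-forward from $j(U)$ of the refined intersection of $\bar s$ with the zero section, and this intersection can be computed in any neighborhood of $j(U)$ \cite[Sections 6.2 and 14.1]{Ful}. Therefore
\[
c_d(F)\cap\tau^![U]=j_*[U].
\]
Pushing forward to $U$ gives $m=1$. \qed

\section{Consequences via the tautological sequence}\label{sec:consq}

\subsection{Twisted Gromov--Witten invariants}

We follow the conventions of \cite{Fan}; see \cite{CG} for the general theory. A vector bundle $E$ on $X$ gives a class $E_{0,n,\beta}=[Rp_*f^*E]\in K^0(M)$, where $f$ is the universal map. When $\C^*$ acts trivially on the base and with weight one on the fibers, the equivariant Euler class of a $K$-class $W$ is
\[
e_{\C^*}(W)=\sum_{k\ge0}\lambda^{\operatorname{rank}W-k}c_k(W).
\]
It is multiplicative in $W$, and it is invertible once $\lambda$ is. The twisted invariants are
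\begin{equation}\label{eqn:twisted}
\langle\sigma_1,\dots,\sigma_n\rangle^{X,E}_{0,n,\beta}
=\int_{[M]^{\vir}}\frac{\ev_1^*\sigma_1\cdots\ev_n^*\sigma_n}{e_{\C^*}(E_{0,n,\beta})},
\end{equation}
and likewise for the target $\Pp(V)$.

\subsection{Theorem \ref{thm:main} and its corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume Convention~\ref{conv}. By \eqref{eqn:contr} we have $(\pi^*V)_{0,n,\tb}=\tau^*V_{0,n,\beta}$, so the sequence \eqref{eqn:taut} gives
\[
\frac{1}{e_{\C^*}(\sO(-1)_{0,n,\tb})}=\frac{e_{\C^*}(F)}{\tau^*e_{\C^*}(V_{0,n,\beta})}.
\]
Since $e_{\C^*}(F)=\sum_{k=0}^d\lambda^{d-k}c_k(F)$, Theorem~\ref{thm:push} says that $\tau_*(e_{\C^*}(F)\cap[\tM]^{\vir})=[M]^{\vir}$. The projection formula now yields
\begin{equation}\label{eqn:cycle}
\tau_*\left(\frac{[\tM]^{\vir}}{e_{\C^*}(\sO(-1)_{0,n,\tb})}\right)=\frac{[M]^{\vir}}{e_{\C^*}(V_{0,n,\beta})}
\end{equation}
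in $A_*(M)[\lambda,\lambda^{-1}]$. Integrate $\ev_1^*\sigma_1\cdots\ev_n^*\sigma_n$ over both sides and use $\ev_i\circ\tau=\pi\circ\ev_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The class $V_{0,n,\beta}$ has rank $N$, so the coefficient of $\lambda^{-N}$ in $1/e_{\C^*}(V_{0,n,\beta})$ is $1$. Take this coefficient in Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
Any cohomology class on $M$ can be integrated over \eqref{eqn:cycle}. So Theorem~\ref{thm:main} also holds with descendants, provided the $\psi$-classes on $\tM$ are replaced by the pull-backs of those on $M$, as Fan remarks in \cite{Fan}.
\end{rmk}

\end{document}
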